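\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathfrak J}
\newcommand{\F}{\mathfrak F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\Or}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\kr}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
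\DeclareMathOperator{\disc}{disc}

\title{Explicit Arithmetic Orbit Classification\\ of Freudenthal Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give canonical forms and an equivalence criterion for the arithmetic orbits of
reducible Freudenthal triple systems, in every rank and for every even lattice
containing two hyperbolic planes. When the lattice transverse to the element is
indefinite of rank at least three, we obtain an explicit complete set of invariants
and realise all their values. We also find a unique canonical form for every integral
orbit of the split irreducible systems of dimension 20, 32 and 56, including the
non-projective orbits of $E_{7(7)}(\Z)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the orbits of Freudenthal triple systems (FTS) under arithmetic
groups. Borsten, Duff, Ferrara, Marrani and Rubens \cite{BDFMR} showed that the non-zero
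elements of the reducible system $\F^{2,n}$ fall into nine families of
$\SL(2,\R)\times\SO(2,n)$ orbits, and gave representatives for them. Once black hole
charges are quantised, only an arithmetic subgroup acts, and each family breaks up in
a way that depends on a lattice $L$. We determine this decomposition for all
$L=U\oplus U\oplus L_0$, where $U$ is the hyperbolic plane and $L_0$ is an even lattice
of arbitrary rank, signature and discriminant.

Several cases are known. Bhargava \cite{Bh} treated the elements of non-zero quartic
norm for $L_0=0$. Banerjee and Sen \cite{BS1,BS2} treated the unimodular lattice of
signature $(6,22)$, and we use their reduction of the $\SL(2,\Z)$ action to a congruence
subgroup. The closest recent result for non-unimodular lattices is Ludwig's generalised
Eichler criterion \cite{Lu}. For pairs of vectors it applies to positive definite pairs,
in signature at least $(3,2)$, provided that $L$ splits off \emph{three} hyperbolic planes
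at every prime. Without this last hypothesis further invariants appear. For non-degenerate
pairs the orbits can be counted by Nikulin's gluing theory \cite{Ni} together with the
local tables of Miranda and Morrison \cite{MM}, and our local-global arguments follow that
tradition. What we add is a formula for the further invariants, a representative for
each of their values, and a treatment that includes the degenerate pairs, that is, the
small orbits.

For the split irreducible systems, Krutelevich \cite{Kr} classified the integral orbits of
rank 1 and 2 and those of the so-called projective elements. In dimension 20 the orbits
of rank 4 also correspond to modules over quadratic orders \cite{Bh}. The remaining
$E_{7(7)}(\Z)$ orbits were left open in \cite{Kr,BDDFMR}, see also \cite{BFK}, and we know of
no later classification. We determine all of them.

In Section \ref{sec:frames} we classify pairs of lattice vectors, first over $\Z_p$ and then over
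$\Z$. Section \ref{sec:FTS} passes to the FTS. The main result, Theorem \ref{thm:main}, is proved in
Section \ref{sec:red} and is then compared with the real classification. Where the transverse lattice
is definite, it reduces the problem to the isometry of definite lattices rather than to a
list of numerical invariants; we show that every class in the relevant genus occurs. The
irreducible systems are the subject of Theorem \ref{thm:irr} in Section \ref{sec:irr}.

\section{Orbits of Frames in Even Lattices}\label{sec:frames}

\subsection{Construction}

An \emph{even lattice} $M$ over $\Z$ or $\Z_p$ is a free module of finite rank with an integral
quadratic form $q$ whose polar form $(u,v)=q(u+v)-q(u)-q(v)$ is non-degenerate. Its dual is
$M^*$, and $M_p=M\otimes\Z_p$. The spinor norm $\theta$ takes the reflection in $v$ to the square
class of $q(v)$. We put $\nu=(\det,\theta)$ and
\[
\tO(M)=\{g\in\Or(M):(g-1)M^*\subset M\},\qquad \Omega(M)=\tO(M)\cap\ker\nu .
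\]
Throughout,
\[
L=\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle\oplus L_0,\qquad q(se_i+tf_i)=st,\qquad V=L\otimes\Q,
\]
where the sum is orthogonal and $L_0$ is any even $\Z$-lattice. Thus $L^*/L=L_0^*/L_0$.

Besides Witt's extension theorem and Dirichlet's theorem on primes, we use three
classical results.
\begin{enumerate}
\item[(E)] \emph{Eichler's criterion} \cite[Prop.~3.3]{GHS}. Two primitive vectors of $L^*$ with the same value
of $q$ and the same class modulo $L$ are $\Omega(L)$ related.
\item[(S)] On the orthogonal group of a non-degenerate indefinite rational quadratic space of
dimension at least 3, the map $\nu$ is onto $\{\pm1\}\times\Q^\times/\Q^{\times2}$ \cite[101:8]{OM}.
\item[(A)] \emph{Strong approximation.} For such a space, $\ker\nu$ is dense in the restricted product
of the local kernels over the finite primes \cite[104:4]{OM}. The rational points of a unipotent
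group over $\Q$ are likewise dense in its finite-adelic points \cite[\S7.1]{PR}.
\end{enumerate}

\begin{definition}[Frames and types]
A \emph{frame} in $M$ is a tuple $\xi=(\xi_1,\dots,\xi_j)$ that is part of a basis of $M^*$. Its
\emph{type} consists of the quadratic form $\phi(t)=q(\sum t_i\xi_i)$ and the classes
$\mu_i=\xi_i+M$. A frame with $j=2$ is called a \emph{pair}.
\end{definition}

The \emph{prime discriminants} belonging to $p$ are $(-1)^{(p-1)/2}p$ for odd $p$, and $-4,8,-8$ for
$p=2$. Their Kronecker symbols $\kr{\delta}{\cdot}$ are the non-trivial characters of
$\Z_p^\times/\Z_p^{\times2}$.

\begin{definition}[The sets $\cP$ and $\cD$]
Let $q$ be an integral quadratic form, possibly degenerate, and put
$\disc(u,v)=(u,v)^2-4q(u)q(v)$. Then $\cP(q)$ is the set of primes dividing every value of $q$, and
$\cD(q)$ is the set of prime discriminants $\delta$ such that, for all $u,v$, the quotient
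$\disc(u,v)/\delta$ is an integer congruent to $0$ or $1$ modulo $4$.
\end{definition}

Both sets are unchanged on dividing by the radical, and both are finite if $q$ has rank at
least 2. For odd $\delta$ the condition modulo 4 is automatic.

\subsection{Local Equivalence}

Let $M$ be an even $\Z_p$-lattice. If $w\in M$ and $q(w)$ is a unit, the reflection in $w$ lies in
$\tO(M)$. Further isometries come from the Clifford algebra, in which $v^2=q(v)$. For $u,v\in M$
and $s,t\in\Z_p$ put $c=s+tuv$ and $\bar c=s+tvu$, so that
\begin{equation}\label{eq:norm}
c\bar c=s^2+(u,v)st+q(u)q(v)t^2 .
\end{equation}
For every vector $\eta$,
\begin{equation}\label{eq:comm}
c\eta-\eta c=t\big((v,\eta)u-(u,\eta)v\big).
\end{equation}
Both $u\bar c$ and $v\bar c$ lie in $\Z_pu+\Z_pv$. Hence, if \eqref{eq:norm} is a unit,
$\eta\mapsto c\eta c^{-1}$ is a rotation in $\tO(M)$ of spinor norm \eqref{eq:norm}. We call these
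reflections and rotations \emph{elementary}. The next lemma is a variant of Witt's theorem over
local rings; compare \cite{Kn}.

\begin{lemma}\label{lem:witt}
Two frames of the same type in an even $\Z_p$-lattice $M$ are related by a product of elementary
isometries. In particular, the elementary isometries generate $\tO(M)$.
\end{lemma}

\begin{proof}
Suppose inductively that $\xi_i=\xi_i'$ for $i<l$, and let $M'$ be the sublattice of $M$ orthogonal to
these vectors. Equality of types gives $w:=\xi_l'-\xi_l\in M'$ and $(\xi_l,w)=-q(w)$. If $q(w)$ is a
unit, the reflection in $w$ fixes the earlier vectors and takes $\xi_l$ to $\xi_l'$.

Suppose that $q(w)$ is not a unit. Both $\xi_l$ and $\xi_l'$ define non-zero functionals on $M'/pM'$,
and no vector space is the union of two proper subspaces. So there is $v\in M'$ such that
$(\xi_l,v)=1$ and $(\xi_l',v)=1+(w,v)$ is a unit. Then $c=1+wv$ has unit norm and commutes with the
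earlier vectors. By \eqref{eq:comm}, $c\xi_l-\xi_lc=w+q(w)v=wc$, that is, $c\xi_lc^{-1}=\xi_l'$.

For the last assertion, take a basis of $M^*$ and its image under an element of $\tO(M)$.
\end{proof}

Thus $\theta$ takes only unit values on $\tO(L_p)$, and only the values $\pm1$ on $\tO(L)$. It follows
that $\Omega(L)$ is the intersection of $\tO(L)$ with the identity component of $\Or(V\otimes\R)$.

\begin{lemma}\label{lem:spin}
Let $(M,q)$ be an even $\Z$-lattice.
\begin{enumerate}
\item $\tO(M_p)$ contains an element of determinant $-1$ if and only if $p\notin\cP(q)$.
\item Let $\delta$ belong to $p$. Then $\kr{\delta}{\theta(g)}=1$ for all rotations $g\in\tO(M_p)$ if and only if
$\delta\in\cD(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from Lemma \ref{lem:witt}. The product of two elementary reflections has spinor
norm $q(u)q(v)$, which is a value of \eqref{eq:norm}. Hence the spinor norms of rotations are
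generated by the unit values of the binary forms \eqref{eq:norm}.

Such a form has discriminant $\disc(u,v)$. If this is a unit, the form represents all units. If $p$ is
odd and divides it, the unit values are squares. If $p=2$ and $\disc(u,v)=4h$, the form is
equivalent to $s^2-ht^2$, and we have
\[
\begin{array}{c|ccccc}
h\bmod8&1,5&3,4,7&2&6&0\\\hline
\text{unit values}\bmod8&1,3,5,7&1,5&1,7&1,3&1\\
\delta\text{ with trivial character on them}&\text{none}&-4&8&-8&-4,8,-8
\end{array}
\]
The last row lists exactly those $\delta$ for which $4h/\delta$ is integral and congruent to $0$ or $1$ modulo
$4$. Since $M$ is dense in $M_p$, part 2 follows.
\end{proof}

\subsection{Explicit Orbit Representatives of Pairs}

Let $(\phi,\mu)$ be the type of a pair in $L$, and choose $w_i\in L_0^*$ representing $\mu_i$. Then
\begin{equation}\label{eq:type}
\phi(s,t)-q(sw_1+tw_2)=as^2+bst+ct^2,\qquad a,b,c\in\Z .
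\end{equation}
Conversely, any $(\phi,\mu)$ satisfying \eqref{eq:type} is the type of the \emph{standard pair}
\[
\xi_1^0=e_1+af_1+w_1,\qquad \xi_2^0=bf_1+e_2+cf_2+w_2 .
\]
Given $(z,s,t)\in L_0\oplus\Z^2$, exactly one vector $-z+se_1+te_2+s'f_1+t'f_2$ of $L$ is orthogonal to
$\xi^0$. Solving for $s',t'$ shows that the value of $q$ on it is
\begin{equation}\label{eq:kappa}
\kappa(z,s,t)=q(z+sw_1+tw_2)-\phi(s,t).
\end{equation}
We write $\cP=\cP(\kappa)$ and $\cD=\cD(\kappa)$. These sets depend only on the type.

\begin{definition}[Transverse lattice]
Let $S\subset V$ be the span of a pair $\xi$, and let $K=L\cap S^\perp$. The \emph{transverse lattice} of $\xi$
is the even lattice $W=W(\xi)=K/(K\cap S)$.
\end{definition}

If $L$ has signature $(n_+,n_-)$ and $\phi$ has $i_+$ positive, $i_-$ negative and $i_0$ zero eigenvalues,
then $W$ has signature
\begin{equation}\label{eq:sig}
(n_+-i_+-i_0,\ n_--i_--i_0).
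\end{equation}
By Lemma \ref{lem:witt}, $W$ is isometric over each $\Z_p$ to $\kappa$ modulo its radical.

\begin{lemma}\label{lem:stab}
Let $H\subset\Or(V)$ be the stabiliser of $\xi$. The natural map $\pi:H\to\Or(W\otimes\Q)$ is a split
surjection with unipotent kernel $H_u$. Moreover $\nu=\nu\circ\pi$ on $H$, and
$\pi(H\cap\tO(L))=\tO(W)$. The same holds over $\Z_p$.
\end{lemma}

\begin{proof}
Write $K=(K\cap S)\oplus K_1$, so that $K_1\cong W$. Extending isometries of $K_1\otimes\Q$ by the identity
on $K_1^\perp$ gives a section of $\pi$ which preserves $\nu$. The orthogonal projection of $L^*$ to
$K_1\otimes\Q$ lies in $K_1^*$, so the section takes $\tO(W)$ into $\tO(L)$.

Put $R=S\cap S^\perp$. The kernel of $\pi$ acts trivially on the successive quotients of
$0\subset R\subset R^\perp=S+S^\perp\subset V$. It is therefore unipotent. Each of its elements is a square, so
$\nu$ is trivial on it.

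Finally, if $g\in H\cap\tO(L)$ then $(g-1)L^*\subset K$. Restriction maps $L^*$ onto
$\mathrm{Hom}(K,\Z)$, with kernel $\Z\xi_1+\Z\xi_2$. Hence
\begin{equation}\label{eq:disc}
W^*/W\ \subset\ L^*/(K+\Z\xi_1+\Z\xi_2),
\end{equation}
and $g$ acts trivially on this group.
\end{proof}

The further invariants are built from the determinant
\[
m(\xi)=(\xi_1,f_1)(\xi_2,f_2)-(\xi_1,f_2)(\xi_2,f_1).
\]

\begin{lemma}\label{lem:std}
Let $\xi$ be a pair in $L_p$ of the same type as $\xi^0$, with $m(\xi)$ a unit. Then $g\xi=\xi^0$ for some
$g\in\tO(L_p)$ with $\nu(g)=(1,m(\xi))$.
\end{lemma}

\begin{proof}
Let $X\in\GL(2,\Z_p)$ act on $\langle e_1,e_2\rangle$, and contragrediently on $\langle f_1,f_2\rangle$. This isometry has
$\nu=(1,\det X)$. A suitable $X$ of determinant $m(\xi)^{-1}$ makes $((\xi_i,f_j))$ the identity matrix.

For isotropic $f\in L_p$ and $z\in L_p$ orthogonal to $f$, the Eichler transformation
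\[
E(f,z):y\mapsto y+(y,f)z-(y,z)f-(y,f)q(z)f
\]
lies in $\Omega(L_p)$. Using $E(f_i,z)$ with $z\in L_0\otimes\Z_p$, we make the $L_0^*$-component of $\xi_i$ equal to
$w_i$. Using $E(f_1,tf_2)$, we remove the $f_2$-component of $\xi_1$. The three remaining
coefficients are then fixed by \eqref{eq:type}.
\end{proof}

\begin{definition}[Signs of a pair]\label{def:signs}
Let $p$ be a prime. Choose $g\in\tO(L_p)$ such that $m(g\xi)$ is a unit, with $\det g=1$ if $p\notin\cP$. The
\emph{signs of $\xi$ at $p$} are
\[
\epsilon_p(\xi)=\det g\quad(\text{if }p\in\cP),\qquad
\chi_\delta(\xi)=\kr{\delta}{\theta(g)\,m(g\xi)}\quad(\delta\in\cD\text{ belonging to }p).
\]
\end{definition}

If $p\nmid m(\xi)$, then simply $\epsilon_p=1$ and $\chi_\delta=\kr{\delta}{m(\xi)}$. The definition of $\chi_\delta$ is
modelled on the genus characters of binary forms, as in \cite{GKZ}. By Lemma \ref{lem:spin}, if $\cD$
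contains two of $-4,8,-8$, it contains all three, and then
\begin{equation}\label{eq:rel}
\chi_{-4}\,\chi_8\,\chi_{-8}=1 .
\end{equation}

\begin{lemma}\label{lem:signs}
The signs are well defined. Two pairs of the same type are $\Omega(L_p)$ related if and only if they
have the same signs at $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:witt} there is $g_0\in\tO(L_p)$ with $g_0\xi=\xi^0$. By Lemma \ref{lem:stab}, $\nu$ maps the
stabiliser of $\xi^0$ in $\tO(L_p)$ onto $\Sigma=\nu(\tO(W(\xi^0)_p))$. If $p\notin\cP$, Lemma \ref{lem:spin} therefore
lets us take $\det g_0=1$. Since $m(\xi^0)=1$, a choice of $g$ as in Definition \ref{def:signs} exists.

As $\Omega(L_p)$ is the kernel of $\nu$, the class of $\nu(g_0)$ modulo $\Sigma$ is a complete invariant of the
$\Omega(L_p)$ orbit. By Lemma \ref{lem:std}, this class is represented by $(\det g,\theta(g)m(g\xi))$ for every
$g\in\tO(L_p)$ with $m(g\xi)$ a unit. By Lemma \ref{lem:spin}, the determinant is constant on each class if
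$p\in\cP$, and each class has a representative of determinant 1 otherwise. The same lemma shows
that two representatives of equal determinant lie in the same class exactly when the characters
$\kr{\delta}{\cdot}$, for $\delta\in\cD$ belonging to $p$, agree on their second entries.
\end{proof}

\begin{proposition}\label{prop:indef}
Fix a type for which $W$ is indefinite of rank at least $3$. Two pairs of this type are $\Omega(L)$
related if and only if they have the same signs. Every system of signs compatible with
\eqref{eq:rel} occurs. The number of orbits is therefore $2^{|\cP|+|\cD|}$, or half of this if
$\{-4,8,-8\}\subset\cD$.
\end{proposition}

\begin{proof}
\emph{Completeness.} The signs are invariant by Lemma \ref{lem:signs}. Conversely, let $\xi,\xi'$ have the
same signs. Then for every $p$ there is $g_p\in\Omega(L_p)$ with $g_p\xi=\xi'$. Witt's theorem gives
$g\in\Or(V)$ with $g\xi=\xi'$. By (S), applied to $W\otimes\Q$, and Lemma \ref{lem:stab}, we may assume that
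$\nu(g)$ is trivial.

The group $H'=H\cap\ker\nu$ is the semidirect product of $H_u$ and the kernel of $\nu$ on
$\Or(W\otimes\Q)$. By (A) it is dense in the restricted product of the corresponding local groups
$H_p'$. The conditions $gh_p\in\tO(L_p)$ define an open subset of this product, which contains
$(g^{-1}g_p)_p$. Hence it contains some $h\in H'$. Then $gh\in\Omega(L)$ takes $\xi$ to $\xi'$.

\emph{Representatives.} For $z\in L_0$ and $s\in\Z$ put $C(z,s)=-\kappa(z,s,1)$. Every factorisation
$C(z,s)=mm'$ into coprime integers gives a pair
\begin{equation}\label{eq:rep}
\xi_1=\xi_1^0,\qquad \xi_2+s\xi_1=\big(b+2as-(w_1,z)\big)f_1+me_2+m'f_2+z+sw_1+w_2
\end{equation}
of type $(\phi,\mu)$. It has $m(\xi)=m$ and $m(\rho\xi)=-m'$, where $\rho$ is the reflection in $e_2+f_2$.
Note that $\nu(\rho)=(-1,1)$.

Let $\mathcal B$ be the finite set of primes at which there is a sign. Fix $(z_0,s_0)$ with
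$C_0=C(z_0,s_0)\ne0$. Let $m_0$ be the largest positive divisor of $C_0$ composed of primes $p\in\cP$ at
which $\epsilon_p=-1$ is prescribed.

Let $\ell$ be any sufficiently large prime. Modulo $\ell$ the form $\kappa$ has rank at least 3, so its
non-singular zeros span the whole space. We can therefore choose one, $v$, with $t=1$. The
polar functional of $v$ is non-zero and vanishes at $v$, so it is non-zero on the hyperplane
$t=0$. Hence $v$ lifts to a point at which $C$ is divisible by $\ell$ exactly once. By the Chinese
remainder theorem we may take this point $(z,s)$ arbitrarily close to $(z_0,s_0)$ at all $p\in\mathcal B$.

Now $m=\ell m_0$ and $m'=C(z,s)/m$ are coprime integers. In Definition \ref{def:signs} we can take $g=\rho$
where $\epsilon_p=-1$ is prescribed, and $g=1$ at the other primes of $\mathcal B$. So \eqref{eq:rep} has the
prescribed $\epsilon_p$, and in the two cases respectively
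\[
\chi_\delta=\kr{\delta}{\ell}\kr{\delta}{-C_0/m_0},\qquad \chi_\delta=\kr{\delta}{\ell}\kr{\delta}{m_0}.
\]
By Dirichlet's theorem, $\ell$ can be chosen to give any values compatible with \eqref{eq:rel}.
\end{proof}

\begin{corollary}\label{cor:eichler}
Let $L_0\neq0$. The type alone determines the $\Omega(L)$ orbit of every pair whose transverse lattice is
indefinite of rank at least $3$ if and only if $\cP(q|_{L_0})$ and $\cD(q|_{L_0})$ are both empty.
\end{corollary}

\begin{proof}
The form $\kappa$ restricts to $q$ on $L_0$, which proves sufficiency. Conversely, suppose that
$p\in\cP(q|_{L_0})$, or that some $\delta\in\cD(q|_{L_0})$ belongs to $p$. The type $\mu=0$, $\phi=p^5st$ has $W$
indefinite of rank at least 3, and $\kappa(z,s,t)\equiv q(z)\bmod p^5$. So it has a sign at $p$.
\end{proof}

For the remaining types we use the discriminant group, following Nikulin \cite{Ni}. The map
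\[
\lambda:L^*\to L^*/L\oplus\Q^2,\qquad y\mapsto\big(y+L,\,(y,\xi_1),\,(y,\xi_2)\big)
\]
has kernel $K$. By \eqref{eq:disc} it embeds $W^*/W$ in the quotient of $L^*/L\oplus\Q^2$ by
$\Z\lambda(\xi_1)+\Z\lambda(\xi_2)$, a group which depends only on the type. We call this embedding the
\emph{marking} of $W$.

Let $\xi,\xi'$ have the same type. An isometry $h:W(\xi)\to W(\xi')$ is \emph{marked} if it respects the
markings. By Witt's theorem and Lemma \ref{lem:stab}, $h$ is induced by some $g\in\Or(V)$ with
$g\xi=\xi'$, unique up to $H_u$. We call $h$ \emph{proper} if $g$ lies in the identity component of
$\Or(V\otimes\R)$.

\begin{proposition}\label{prop:gen}
Two pairs of the same type are $\Omega(L)$ related if and only if there is a proper marked isometry
between their transverse lattices. Every lattice in the genus of $W(\xi)$ is isometric to the
transverse lattice of a pair of the same type as $\xi$.
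\end{proposition}

\begin{proof}
An element of $\tO(L)$ or $\tO(L_p)$ taking $\xi$ to $\xi'$ intertwines the maps $\lambda$, and so induces a
marked isometry. This proves necessity.

Conversely, let $h$ be proper and marked, and let $g$ induce it. By Lemma \ref{lem:witt} choose
$g_p\in\tO(L_p)$ with $g_p\xi=\xi'$. The isometry induced by $g_p$ is marked, so it differs from $h$ by an
element of $\tO(W_p)$. By Lemma \ref{lem:stab} we may alter $g_p$ so that it induces $h$. Then
$g^{-1}g_p\in H_u(\Q_p)$ for all $p$, and (A) gives $u\in H_u$ with $gu\in\tO(L)$. Since $h$ is proper,
$gu\in\Omega(L)$.

A lattice in the genus of $W$ is isometric to one with completions $h_pW_p$, where $(h_p)$ is a
finite-adelic isometry of $W\otimes\Q$. Lift $(h_p)$ by the section of Lemma \ref{lem:stab}. Almost all
$\theta(h_p)$ are unit classes, so (S) gives $g_0\in\Or(V)$ such that $\theta(g_0h_p)$ is a unit class for
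every $p$. Choose isometries $u_p$ of $\Z_pe_1+\Z_pf_1$ with $\nu(u_p)=\nu(g_0h_p)$. Applying (A) to
$(g_0h_pu_p^{-1})_p$, we obtain $g\in\Or(V)$ with $gh_p\in\tO(L_p)$ for all $p$. Then $g\xi=gh_p\xi$ is a pair of
the same type as $\xi$, and its transverse lattice has completions $g(h_pW_p)$.
\end{proof}

\section{Arithmetic Orbits of Freudenthal Triple Systems}\label{sec:FTS}

\subsection{Definition Over an Integral Spin Factor}

We use the conventions of \cite{BDFMR}. Let $\J$ be a cubic Jordan algebra with norm $N$, adjoint
$\sharp$ and trace form $\Tr$. The system $\F(\J)$ consists of the elements
\[
x=(\alpha,A,B,\beta)=\mat{\alpha}{A}{B}{\beta},
\]
with $\alpha,\beta$ scalars and $A,B\in\J$. It carries the forms
\begin{align*}
\{x,x'\}&=\alpha\beta'-\beta\alpha'+\Tr(A,B')-\Tr(B,A'),\\
\Delta(x)&=-(\alpha\beta-\Tr(A,B))^2-4\big[\alpha N(A)+\beta N(B)-\Tr(A^\sharp,B^\sharp)\big].
\end{align*}

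Let $\Gamma=\langle e_2,f_2\rangle\oplus L_0$. The reducible algebra $\J=\Q\oplus(\Gamma\otimes\Q)$ has norm
$N(A_0;v)=A_0q(v)$ and base point $(1;c_0)$, where $c_0=e_2+f_2$. Writing $\bar v=(v,c_0)c_0-v$, we have
\[
(A_0;v)^\sharp=(q(v);A_0\bar v),\qquad \Tr\big((A_0;v),(B_0;\bar u)\big)=A_0B_0+(v,u).
\]
We identify $\F_L:=\F(\J)$ with $V\oplus V$ by
\begin{equation}\label{eq:dict}
\mat{\alpha}{(A_0;v)}{(B_0;\bar u)}{\beta}\longleftrightarrow
(P,Q)=(\alpha e_1-A_0f_1+u,\ \ B_0e_1-\beta f_1+v).
\end{equation}
Substitution gives
\[
\Delta=4q(P)q(Q)-(P,Q)^2,\qquad \{x,x'\}=(Q,P')-(P,Q'),
\]
where the parentheses on the right denote the polar form. If $L$ has signature $(2,n)$, then
$\F_L\otimes\R$ is the system $\F^{2,n}$ of \cite{BDFMR}.

\subsection{The Arithmetic Group}

Both forms are preserved by
\[
G=\SL(2,\Z)\times\Omega(L),
\]
where the first factor acts on the right of the row $(P,Q)$. We classify the orbits of $G$ on the
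whole rational space $\F_L$, which covers every $G$-stable charge lattice in it, such as $L\oplus L$ or
$L^*\oplus L^*$. Since $\Omega(L)$ has finite index in $\Or(L)$, each orbit of $\SL(2,\Z)\times\Or(L)$ is a finite
union of the orbits below. We write $\Gamma_0(r)$ for the subgroup of $\SL(2,\Z)$ with lower left entry
divisible by $r$. It acts on pairs, and hence on types, by $\xi\mapsto\xi\gamma$.

\subsection{Explicit Orbit Representatives of Reducible FTS}\label{sec:red}

\begin{theorem}\label{thm:main}
Let $L=U\oplus U\oplus L_0$ be any even lattice, and let $0\neq x\in\F_L$ correspond to $P,Q$ under
\eqref{eq:dict}. Below, $k\in\Q_{>0}$, $r\in\Z_{>0}$, $a,b,m,m'\in\Z$ and $w_1,w_2\in L_0^*$.
\begin{enumerate}
\item If $P,Q$ are linearly dependent, $x$ is $G$ related to
\[
k\mat{1}{(-a;0)}{(0;-w_1)}{0}.
\]
A complete set of invariants is $k$, the number $a+q(w_1)$, and the class of $w_1$ in $L_0^*/L_0$ up to
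sign.
\item If $P,Q$ are linearly independent, $x$ is $G$ related to
\begin{equation}\label{eq:can}
k\mat{1}{\big(-a;\ r(me_2+m'f_2+w_2)\big)}{(0;-w_1)}{-rb},
\end{equation}
where $\xi=(e_1+af_1+w_1,\ bf_1+me_2+m'f_2+w_2)$ is a pair. Two such forms are $G$ related if and
only if they have the same $k$ and $r$ and, for some $\gamma\in\Gamma_0(r)$, the pairs $\xi\gamma$ and $\xi'$ have
the same type and their transverse lattices admit a proper marked isometry.
\item Among the orbits of part 2, those with $W$ indefinite of rank at least $3$ are in bijection
with the following data:
\begin{enumerate}
\item the numbers $k$ and $r$;
\item a $\Gamma_0(r)$ class of types $(\phi,\mu)$ satisfying \eqref{eq:type}, for which \eqref{eq:sig} is indefinite of
rank at least $3$;
\item signs $\epsilon_p$ for $p\in\cP(\kappa)$ and $\chi_\delta$ for $\delta\in\cD(\kappa)$, subject only to \eqref{eq:rel}.
\end{enumerate}
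The orbit with given data contains $k(\xi_1,r\xi_2)$, with $\xi$ of the form \eqref{eq:rep}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Using $\SL(2,\Z)$ we arrange that $Q=0$ and $P=k\xi_1$, with $\xi_1$ primitive in $L^*$. The
group $\Z P+\Z Q$ is unchanged by $\SL(2,\Z)$ and determines $k$ and $\pm\xi_1$. Both signs are
attained. By (E), $\xi_1$ is related to some $e_1+af_1+w_1$, and its $\Omega(L)$ orbit is determined by
$q(\xi_1)=a+q(w_1)$ and $w_1+L_0$. Now apply \eqref{eq:dict}.

\emph{Part 2.} Let $\xi$ be a basis of $L^*\cap(\Q P+\Q Q)$. It is a pair, and $x=\xi X$ with $X\in\GL(2,\Q)$.
Changing the basis multiplies $X$ on the left by $\GL(2,\Z)$, and $G$ multiplies it on the right by
$\SL(2,\Z)$. By the Smith normal form we may take $X=k\diag(1,r)$, with $k$ and $r$ uniquely
determined. Here a right factor of determinant $-1$ is corrected by multiplying on both sides by
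$\diag(1,-1)$.

Since
\[
\GL(2,\Z)\cap\diag(1,r)\,\SL(2,\Z)\,\diag(1,r)^{-1}=\Gamma_0(r),
\]
the elements $k(\xi_1,r\xi_2)$ and $k(\xi_1',r\xi_2')$ are $G$ related exactly when
\begin{equation}\label{eq:double}
\xi'\in\Omega(L)\,\xi\,\Gamma_0(r).
\end{equation}
By (E) we make $\xi_1=e_1+af_1+w_1$. A substitution $\xi_2\mapsto\xi_2-t\xi_1$, which belongs to $\Gamma_0(r)$,
removes the $e_1$-component of $\xi_2$. This gives \eqref{eq:can}. The criterion follows from
\eqref{eq:double} and Proposition \ref{prop:gen}.

\emph{Part 3.} For $\gamma\in\SL(2,\Z)$ we have $W(\xi\gamma)=W(\xi)$, and $m(g\xi\gamma)=m(g\xi)$ for every local
isometry $g$. Hence $\cP$, $\cD$ and all the signs are unchanged by $\gamma$. The assertion follows from
\eqref{eq:double} and Proposition \ref{prop:indef}.
\end{proof}

\subsubsection{Special Cases}

\paragraph{Case 1: signature $(2,n)$.}
Applying \eqref{eq:dict} to the real representatives of \cite{BDFMR} shows how each of the nine families
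decomposes.
\begin{center}
\begin{tabular}{llll}
\toprule
Real family&Form $\phi$&Signature of $W$&Classified by\\
\midrule
$x_1,x_{2a},x_{2b}$&($P,Q$ dependent)&&part 1\\
$x_{2c}$&zero&$(0,n-2)$&part 2\\
$x_{3a}$&positive, rank one&$(0,n-1)$&part 2\\
$x_{3b}$&negative, rank one&$(1,n-2)$&part 3 if $n\ge4$, otherwise part 2\\
$x_{4a}$&positive definite&$(0,n)$&part 2\\
$x_{4b}$&negative definite&$(2,n-2)$&part 3 if $n\ge3$, otherwise part 2\\
$x_{4c}$&indefinite&$(1,n-1)$&part 3 if $n\ge3$, otherwise part 2\\
\bottomrule
\end{tabular}
\end{center}
The definite lattices cannot be avoided. For unimodular $L$ of signature $(2,26)$, for example,
Proposition \ref{prop:gen} shows that all 24 Niemeier lattices occur in the family $x_{2c}$ with $k=r=1$.

\paragraph{Case 2: signature $(6,n)$, $n\geq3$.}
By \eqref{eq:sig}, $W$ is always indefinite of rank at least 5. So parts 1 and 3 classify all orbits,
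whatever the discriminant of $L$.

\paragraph{Case 3: three local hyperbolic planes.}
If $L_p$ splits off three hyperbolic planes, the polar form of $L_0$ has rank at least 2 modulo $p$.
Then some $\disc(u,v)$ with $u,v\in L_0$ is prime to $p$, and there are no signs at $p$. This explains
their absence from \cite{BS1,BS2,Lu}. Corollary \ref{cor:eichler} gives the exact condition.

\paragraph{Case 4: an example with signs.}
Let $L_0=\Z z$ with $q(z)=-1$, so that $n=3$. The elements
\[
\mat{1}{(5;\ e_2-10f_2)}{0}{0},\qquad \mat{1}{(5;\ 2e_2-5f_2)}{0}{0}
\]
both have $k=r=1$, $\mu=0$ and $\phi=-5s^2-10t^2$. Here $5\in\cD$, and the values of $m(\xi)$ are $1$ and
$2$. So $\chi_5$ separates them.

\subsection{Explicit Orbit Representatives of Split Irreducible FTS}\label{sec:irr}

Now let $\J_\Z$ be the $3\times3$ Hermitian matrices over the integral split complex numbers,
quaternions or octonions, with diagonal idempotents $E_1,E_2,E_3$. Let
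$\F_\Z=\Z\oplus\J_\Z\oplus\J_\Z\oplus\Z$, and let $\Aut(\F_\Z)$ be the group of automorphisms of this lattice
preserving $\{\,,\}$ and $\Delta$. In the octonionic case it is $E_{7(7)}(\Z)$. The cubic covariant $T$ is
defined by $\{T(x),y\}=\frac12\,d\Delta_x(y)$.

We recall three facts from \cite{Kr}; see also \cite{BDDFMR,BDFMR}. Here $\times$ is the polarisation of $\sharp$.
\begin{enumerate}
\item[(K1)] The following maps are automorphisms, and are integral when $C\in\J_\Z$:
\begin{align*}
\varphi(C)x&=\big(\alpha+\Tr(B,C)+\Tr(A,C^\sharp)+\beta N(C),\ A+\beta C,\ B+A\times C+\beta C^\sharp,\ \beta\big),\\
\psi(C)x&=\big(\alpha,\ A+B\times C+\alpha C^\sharp,\ B+\alpha C,\ \beta+\Tr(A,C)+\Tr(B,C^\sharp)+\alpha N(C)\big).
\end{align*}
\item[(K2)] Every primitive element of $\F_\Z$ is related to some $(1,A,0,\beta)$. The rank is invariant
under real automorphisms, and a real element of this form has rank 1 exactly when $A=0$ and
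$\beta=0$.
\item[(K3)] In such an integral element, $A$ may be replaced, without changing $\beta$, by its Smith form
$\diag(a_1,a_2,a_3)$. Here $a_1\mid a_2\mid a_3$, $a_1=\gcd A$ and $a_1a_2=\gcd A^\sharp$.
\end{enumerate}

\begin{theorem}\label{thm:irr}
Every non-zero element of $\F_\Z$ is $\Aut(\F_\Z)$ related to exactly one of the following, where
$k,d,l$ are positive integers.
\begin{enumerate}
\item Rank 1: $\ k\mat{1}{0}{0}{0}$.
\item Rank 2: $\ k\mat{1}{\diag(d,0,0)}{0}{0}$.
\item Ranks 3 and 4: $\ k\mat{1}{\diag(d,\,dl,\,dlc)}{0}{dlb}$, with $b,c\in\Z$ and $0\le b<2d$.
\end{enumerate}
In the last case $\Delta=-k^4d^2l^2(b^2+4dc)$, and the rank is $3$ exactly when $b^2+4dc=0$.
\end{theorem}

\begin{proof}
The number $k=\gcd x$ is invariant, so we may assume that $x$ is primitive.

\emph{Existence.} Let $x=(1,\diag(a_1,a_2,a_3),0,\beta)$ be in Smith form. We use a move from \cite{Kr}. For
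$t\in\Z$, applying $\varphi(tE_3)$ and then $\psi(-ta_2E_1-ta_1E_2)$ changes only two entries:
\begin{equation}\label{eq:move}
a_3\mapsto a_3+\beta t-a_1a_2t^2,\qquad \beta\mapsto\beta-2a_1a_2t .
\end{equation}
Put $d=\gcd(a_1,\beta)$. If $d=0$ we are in case 1. Otherwise apply \eqref{eq:move} with $t=1$ and return
to Smith form. The new first entry is $\gcd(a_1,a_2,a_3+\beta-a_1a_2)=d$, and it divides the new $\beta$.

Renaming, we may thus assume $a_1=d$ and $d\mid\beta$. If $a_2=\beta=0$, then $a_3=0$ and we are in case 2.
Otherwise write $\gcd(a_2,\beta)=dl$, apply \eqref{eq:move} with $t=1$ again, and return to Smith form. The
first entry is still $d$. The second is $\gcd(a_2,a_3+\beta-da_2)=dl$, and it divides the new $\beta$. Thus
$A=\diag(d,dl,dlc)$ and $\beta=dlb$ for some integers $b,c$. On this form \eqref{eq:move} reads
\[
b\mapsto b-2dt,\qquad c\mapsto c+bt-dt^2,
\]
so we can arrange $0\le b<2d$.

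\emph{Invariance of $d$.} Every element $y$ of rank 1 satisfies $\alpha A=B^\sharp$. If $\alpha\ne0$, this follows by
applying $\psi(-B/\alpha)$ and (K2). In general, the first entry of $\varphi(C)y$ is a non-zero polynomial in
$C$. So $y$ is a limit of rank 1 elements with $\alpha\neq0$, and the identity follows by continuity.

In cases 2 and 3, $x$ is congruent modulo $d$ to the rank 1 element $(1,0,0,0)$. Conversely, if $x$ is
congruent modulo $d'$ to any integral element of rank 1, the identity gives $A\equiv0\bmod d'$, so
$d'\mid d$. Hence $d$ is the largest modulus for which $x$ is congruent to an integral element of
rank 1. This description is invariant.

\emph{Invariance of $l$, $b$ and $c$.} Differentiating $\Delta$ at $x=(1,A,0,\beta)$ gives
\[
T(x)=\big(-\beta,\ \beta A,\ 2A^\sharp,\ \beta^2+2N(A)\big).
\]
This vanishes in cases 1 and 2, but not in case 3. In case 3,
\[
T(x)+\beta x=2d^2l\,\big(0,\ b\diag(1,l,lc),\ \diag(lc,c,1),\ l(b^2+dc)\big),
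\]
and the vector in parentheses is primitive. For integers $\sigma$ and $M>0$, consider the congruence
\begin{equation}\label{eq:cong}
T(x)+\sigma x\equiv0\pmod{M\F_\Z}.
\end{equation}
Its set of solutions $(\sigma,M)$ is an invariant of $x$. The first entry forces $\sigma\equiv\beta\bmod M$. So
the largest possible $M$ is $2d^2l$, and for this modulus $\sigma\equiv dlb$. This determines $l$, and $b$
modulo $2d$. Finally, $\Delta(x)=-\beta^2-4N(A)=-d^2l^2(b^2+4dc)$ determines $c$.
\end{proof}

The largest modulus in \eqref{eq:cong} is the greatest common divisor of the exterior product of $x$ and
$T(x)$, which is one of the known arithmetic invariants \cite{BFK,BDDFMR}. The residue $\sigma$ is
additional. For example, $(1,0,0,6)$ and $(2,0,0,3)$ both have $k=l=1$, $d=6$, $\gcd T(x)=6$ and
$\Delta=-36$. Their residues are $\sigma=6$ and $\sigma=42$ modulo $72$, so they lie in different orbits.

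\begin{corollary}
In each of the three systems, the number of orbits with a given quartic norm $\Delta\neq0$ is
\[
\sum_{\substack{k,d,l\ge1\\ k^4d^2l^2\mid\Delta}}
\#\Big\{\,b\bmod 2d\ :\ b^2\equiv-\frac{\Delta}{k^4d^2l^2}\pmod{4d}\Big\}.
\]
\end{corollary}

\begin{proof}
Given $k,d,l,b$, the congruence says that the value of $c$ determined by $\Delta$ in Theorem
\ref{thm:irr} is an integer.
\end{proof}

\end{document}
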